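# A short proof of the Lee–Topping theorem on metric limits of positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Topping proved that every metric conformal to the round metric on $\mathbb S^n$, $n\ge4$, is a limit of uniformly bi-Lipschitz metrics of positive scalar curvature, in the sense of uniform convergence of distance functions. We give a short, self-contained proof, valid for all $n\ge3$, in which positivity of scalar curvature reduces to the superharmonicity of one explicit function. A separate final section extends the theorem to all closed manifolds of dimension at least three and to non-conformal limits.

## 1. Introduction

Write $R(g)$, $L_g$ and $d_g$ for the scalar curvature, length and distance of a metric $g$.

**Theorem A.** *Let $n\ge3$, let $g_0$ be the round metric on $\mathbb S^n$, let $f\in C^0(\mathbb S^n)$, and put $h=e^{2f}g_0$. There are smooth metrics $g_i$ on $\mathbb S^n$ and a constant $C$ such that*
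$$R(g_i)>0,\qquad C^{-1}g_0\le g_i\le Cg_0,\qquad d_{g_i}\to d_h\ \text{ uniformly on }\mathbb S^n\times\mathbb S^n .$$

In particular $(\mathbb S^n,d_{g_i})\to(\mathbb S^n,d_h)$ in the Gromov–Hausdorff sense. By contrast, lower bounds on scalar curvature are preserved under $C^0$ convergence of the metric tensors to a smooth limit [1, 2].

### Previous work

For $n\ge4$, Theorem A is the main theorem of Lee and Topping [7], who also prove an analogue on flat tori. Their strategy, which we keep, is to shorten many disjoint great circles. Building on Lee–Naber–Neumayer [6], they create a smoothed cone transverse to each circle and use its curvature to pay for the shortening. This takes two profile functions and bounds on four sectional curvatures in each of three radial zones. It requires $n\ge4$ because two-dimensional cones are flat.

Kazaras and Xu found a way to shorten curves in dimension three [3], and then to shrink oriented codimension-two submanifolds in general [4]. They deduce the Lee–Topping statement for closed three-manifolds, with any background metric and conformal limits [4, §1.3.2]. Their construction also uses two profile functions, one of which describes a carefully smoothed cone tip. For related examples under intrinsic flat convergence, see [5].

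### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3. It needs no cone. The mechanism is visible in $\mathbb R^3$, where for a positive function $v(x,y)$,
$$R\big(v^4(dx^2+dy^2)+v^{-2}ds^2\big)=-2v^{-5}\Delta v .$$
A superharmonic function $v$ on a disc can take a prescribed large value at the centre and be close to $1$ outside a tiny neighbourhood of it. The $s$-axis is then shortened while $R\ge0$.

Expanding the normal directions while shrinking the tangential one is already part of the Kazaras–Xu ansatz. So are the iterated-logarithm profile and the product form $F(s)w(r)$ of the exponent used below. They balance expansion against shrinking so that the second derivatives of this profile cancel, and obtain positivity from the second profile. Our observation is that with *more* expansion, the second derivatives survive as a Laplacian with a favourable sign. This has three consequences.

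* There is one explicit profile function and one curvature inequality, valid on a whole tube at once.
* Gluing to the round metric needs no estimate, because the profile tends smoothly to zero away from the circle.
* The cases $n=3$ and $n\ge4$ have the same proof.

We also replace the quantitative net argument of [7] by a density argument. Our local lemma gives $g\le Cg_0$ where that of [7] gives $g\le(1+\varepsilon)g_0$. The sharper bound is not part of the theorem, and we do not need it. Only textbook formulas are used.

Section 4, which is not needed for Theorem A, proves the following by the same idea.

**Theorem B.** *Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let $h<g_0$ be a continuous Riemannian metric. There are smooth metrics $g_i$ on $M$ and a constant $C$ such that*
$$R(g_i)>R(g_0)-\tfrac1i,\qquad h\le g_i\le Cg_0,\qquad d_{g_i}\to d_h\ \text{ uniformly}.$$

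The condition $h<g_0$ can always be arranged by multiplying $g_0$ by a large constant. So Theorem B contains the torus theorem of [7], as well as the three-dimensional result of [4, §1.3.2]. It also shows that *if $M$ admits positive scalar curvature, then every continuous Riemannian metric on $M$ is such a limit of metrics of positive scalar curvature.* To my knowledge, Theorem B is new in this generality.

## 2. Shortening one great circle

Subtracting a constant from $f$ only rescales the problem, so we assume $f<0$. Put
$$K=1+\max|f| .$$

**Lemma 1.** *Let $\Gamma$ be a great circle and let $\varepsilon>0$. For every sufficiently small $\rho>0$ there is a smooth metric $g$ on $\mathbb S^n$, equal to $g_0$ outside the $\rho$-neighbourhood of $\Gamma$, such that*

1. $h\le g\le e^{2K}g_0$;
2. $g\le e^{2\varepsilon}h$ *on vectors tangent to $\Gamma$;*
3. $R(g)>0$.

*Proof.* **The metric.** The tube of radius $1$ about $\Gamma$ is $B\times\Gamma$ with
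$$g_0=b+\cos^2 r\,ds^2 .$$
Here $(B,b)$ is a ball of radius $1$ in the round $\mathbb S^{n-1}$, $r$ is the distance from its centre, and $s$ is arclength on $\Gamma$.

Choose a smooth function $F(s)$ with $f<F<\min(0,f+\varepsilon)$ on $\Gamma$. Let $\rho<1$ be so small that $f<F$ on $\{r\le\rho\}$. For a smooth radial function $w:B\to[0,1]$ with $w(0)=1$, set
$$g_w=e^{2Kw}\,b+e^{2Fw}\cos^2 r\,ds^2 .$$
On $\{r\le\rho\}$ we have $f\le Fw\le Kw\le K$, so $g_w$ satisfies (1) there. It satisfies (2) because $w(0)=1$.

**Its curvature.** For a metric $\bar b$ on $B$ and a positive function $\varphi$ on $B\times\Gamma$,
$$R(\bar b+\varphi^2ds^2)=R(\bar b)-2\varphi^{-1}\Delta_{\bar b}\varphi .$$
This warped product formula holds even when $\varphi$ depends on $s$. Indeed, the slices $B\times\{s\}$ are totally geodesic. So, with $\nu$ their unit normal, the Gauss equation gives $R=R(\bar b)+2\operatorname{Ric}(\nu,\nu)$, and the variation of mean curvature gives $\Delta_{\bar b}\varphi+\operatorname{Ric}(\nu,\nu)\varphi=0$.

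Take $\bar b=e^{2Kw}b$ and $\varphi=e^{Fw}\cos r$, and write $\Delta=\Delta_b$ and $w'=\partial_rw$. The conformal change formulas in dimension $n-1$, together with $\Delta\cos r=-(n-1)\cos r$, give
$$
\begin{aligned}
e^{2Kw}R(\bar b)&=(n-1)(n-2)-2(n-2)K\Delta w-(n-2)(n-3)K^2w'^2,\\
e^{2Kw}\varphi^{-1}\Delta_{\bar b}\varphi&=-(n-1)+F\Delta w+F^2w'^2-2Fw'\tan r+(n-3)Kw'(Fw'-\tan r).
\end{aligned}
$$
Hence
$$e^{2Kw}R(g_w)=n(n-1)-2\big((n-2)K+F\big)\Delta w-Pw'^2+Qw',$$
where $P$ and $Q$ are bounded functions that do not depend on $w$. By the choice of $K$, we have $(n-2)K+F\ge1$.

Fix a constant $\Lambda>0$ with $\Lambda\ge P+Q^2/4$, and **suppose that $e^{\Lambda w}$ is superharmonic on $B$**. This means that $-\Delta w\ge\Lambda w'^2$. Since $Qw'\ge-1-Q^2w'^2/4$, we get
$$e^{2Kw}R(g_w)\ \ge\ n(n-1)+2\Lambda w'^2-1-\Lambda w'^2\ >\ 0. \tag{$*$}$$

**The profile.** For $\delta>0$ define $w_\delta$ by
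$$e^{\Lambda w_\delta}=1+(e^\Lambda-1)\frac{\psi_\delta(r)}{\psi_\delta(0)},\qquad \psi_\delta(r)=\int_r^1\frac{\sin t}{\delta+\sin^2t}\,dt .$$
The function $\psi_\delta$ is smooth and even in $r$, so $w_\delta$ is smooth on $B$. Clearly $0\le w_\delta\le1=w_\delta(0)$. Since $n\ge3$, the function
$$-\sin^{n-2}r\;\psi_\delta'=\sin^{n-3}r\cdot\frac{\sin^2r}{\delta+\sin^2r}$$
is increasing on $[0,1]$. Thus $\Delta\psi_\delta=\sin^{2-n}r\,(\sin^{n-2}r\;\psi_\delta')'\le0$, and $(*)$ holds for every $w_\delta$.

Finally, fix a smooth cutoff $\chi(r)\in[0,1]$ equal to $1$ for $r\le\rho/2$ and to $0$ for $r\ge\rho$. Let $g=g_{\chi w_\delta}$, extended by $g_0$. It satisfies (1) and (2), and $R(g)>0$ wherever $r<\rho/2$ or $r>\rho$.

As $\delta\to0$, we have $\psi_\delta(0)\to\int_0^1dt/\sin t=\infty$, while $\psi_\delta$ stays bounded in $C^2([\rho/2,\rho])$. So $g\to g_0$ in $C^2$ on $\{\rho/2\le r\le\rho\}$, and $R(g)>0$ there too once $\delta$ is small. ∎

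## 3. Proof of Theorem A

Great circles correspond to $2$-planes in $\mathbb R^{n+1}$. Since $n+1\ge4$, those that miss a given great circle form an open dense subset of the Grassmannian. Choosing one circle at a time from each member of a countable base, we obtain a dense sequence $\Gamma_1,\Gamma_2,\dots$ of pairwise disjoint great circles.

Define $g_i$ by applying Lemma 1, with $\varepsilon=1/i$, in disjoint tubes about $\Gamma_1,\dots,\Gamma_i$. Then
$$R(g_i)>0,\qquad e^{-2K}g_0\le h\le g_i\le e^{2K}g_0 .$$
In particular $d_{g_i}\ge d_h$, and the functions $d_{g_i}$ are uniformly Lipschitz on $\mathbb S^n\times\mathbb S^n$. Pointwise convergence therefore implies uniform convergence, and it suffices to prove
$$D:=\limsup_{i\to\infty}d_{g_i}\le d_h .$$

The function $D$ is Lipschitz and satisfies the triangle inequality. For a path $\sigma$ from $x$ to $y$, consider the inequality
$$D(x,y)\le L_h(\sigma).$$
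It holds when $\sigma$ is an arc of some $\Gamma_j$, by Lemma 1(2). By density and continuity, it holds for every arc of a great circle. By the triangle inequality, it holds for every broken $g_0$-geodesic.

But $d_h(x,y)$ is the infimum of $L_h$ over broken $g_0$-geodesics from $x$ to $y$. To see this, cut any path into short pieces and replace each piece by a minimising $g_0$-geodesic. As $f$ is uniformly continuous, this increases the $h$-length by at most a factor arbitrarily close to $1$. Hence $D\le d_h$. ∎

## 4. Arbitrary manifolds and non-conformal limits

Now let $(M,g_0)$ be as in Theorem B.

**Lemma 2.** *Let $h$ be a smooth metric and $K$ a constant with $h\le g_0\le Kh$. Let $\Gamma\subset M$ be a smoothly embedded circle and let $\varepsilon>0$. For every sufficiently small $\rho>0$ there is a smooth metric $g$, equal to $g_0$ outside the $\rho$-neighbourhood of $\Gamma$, such that*
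$$h\le g\le(1+e^{2K})g_0,\qquad g=h\ \text{ on } T\Gamma,\qquad R(g)\ge R(g_0)-2\varepsilon .$$

*Proof.* **The metric.** For small $\rho<1$, cover the closed $\rho$-tube about $\Gamma$ by finitely many $g_0$-Fermi charts $(x^1,\dots,x^{n-1},s)$. Build them from orthonormal normal frames that are parallel for the normal connection. The transition maps are locally of the form $(x,s)\mapsto(Ox,s+c)$, with $O$ a constant orthogonal matrix. So $r=|x|$ and $T=\partial_s$ are defined on the whole tube.

For a metric $k$, put
$$k^\parallel=\frac{k(T,\cdot)^2}{k(T,T)},\qquad k^\perp=k-k^\parallel .$$
Then $k^\perp(X,X)=\min_{\tau\in\mathbb R}k(X+\tau T,X+\tau T)$, so $k^\perp$ is monotone in $k$. For $t\in[0,1]$ define
$$H_t=(1-t)g_0+th,\qquad G_t=e^{2Kt}g_0^\perp+H_t^\parallel .$$
Since $h\le H_t\le g_0$, we have
$$G_0=g_0,\qquad h\le H_t\le G_t\le(1+e^{2K})g_0,\qquad G_1(T,T)=h(T,T).$$
Given a smooth function $w=w(r)\in[0,1]$ on the tube with $w(0)=1$, let $g_w$ be the metric equal to $G_{w(p)}$ at each point $p$. It has the first two required properties.

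**Its curvature.** Let $a,b$ index the $x$-coordinates, and put $N_t=H_t(T,T)$. In our coordinates $G_t$ has the form
$$G_t=e^{2Kt}q_{ab}\,dx^adx^b+N_t\,(ds+\beta_{t,a}dx^a)^2,$$
with $q$ independent of $t$. Therefore
$$G_t^{ab}=e^{-2Kt}g_0^{ab},\qquad \det G_t=e^{2(n-1)Kt}N_t\det q. \tag{4.1}$$

For any metric $g$, the scalar curvature is $(g^{ik}g^{jl}-g^{ij}g^{kl})\partial_i\partial_jg_{kl}$ plus a quadratic form in $\partial g$ whose coefficients are smooth in $g$. The chain rule gives
$$R(g_w)=\Big[R(G_t)-\big(\partial_tG_t^{ab}+G_t^{ab}\,\partial_t\log\det G_t\big)\partial_a\partial_bw\Big]_{t=w}+O(|w'|+w'^2),$$
with a constant independent of $w$. By (4.1), the expression in round brackets equals $\lambda g_0^{ab}$, where $\lambda$ is the bounded function
$$\lambda=e^{-2Kt}\big(2(n-2)K+\partial_t\log N_t\big)\ \ge\ \lambda_0:=Ke^{-2K}.$$
Here we used $\partial_t\log N_t\ge-g_0(T,T)/h(T,T)\ge-K$.

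Let $\Delta$ now denote the Euclidean Laplacian in $x$. The Gauss lemma gives $|dr|_{g_0}=1$ and $\Delta_{g_0}r=(n-2)/r+O(1)$. Hence
$$g_0^{ab}\partial_a\partial_bw=\Delta_{g_0}w+O(|w'|)=\Delta w+O(|w'|).$$
Also $R(G_t)=R(g_0)+O(t)$. Applying Young's inequality to the terms $O(|w'|)$, we find a constant $A>0$, depending on $\varepsilon$ but not on $w$, such that
$$R(g_w)\ge R(g_0)-\varepsilon-\lambda\Delta w-Aw'^2-Aw .$$

Put $\Lambda=(A+1)/\lambda_0$ and $v=e^{\Lambda w}$, so that $-\Delta w=\Lambda w'^2-\Delta v/(\Lambda v)$. If $\Delta v\le0$, then
$$R(g_w)\ge R(g_0)-\varepsilon-Aw+E,\qquad E:=\frac{v'^2}{\Lambda^2v^2}-\frac{\lambda_0\Delta v}{\Lambda v}\ge0. \tag{4.2}$$

**The profile.** Take
$$v=1+\mu\log\frac{1+\delta}{r^2+\delta},\qquad \mu=\frac{e^\Lambda-1}{\log(1+1/\delta)} .$$
Then $1\le v\le e^\Lambda=v(0)$, and $\mu\to0$ as $\delta\to0$. Moreover,
$$v'^2=\frac{4\mu^2r^2}{(r^2+\delta)^2},\qquad -\Delta v=\mu\,\frac{2(n-3)r^2+2(n-1)\delta}{(r^2+\delta)^2}\ge\frac{4\mu\delta}{(r^2+\delta)^2}.$$
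So once $\mu\le1$, we have $E\ge\kappa\mu^2/(r^2+\delta)$ with $\kappa>0$ independent of $\delta$. For small $\delta$ there are two cases.

* Where $r^2+\delta\le\mu^3$, we have $E\ge\kappa/\mu\ge A\ge Aw$.
* Elsewhere, $Aw\le A(v-1)/\Lambda\le(A/\Lambda)\,\mu\log(2/\mu^3)\le\varepsilon$.

By (4.2), $R(g_w)\ge R(g_0)-2\varepsilon$ throughout the tube. Finally, $w\to0$ in $C^2([\rho/2,\rho])$ as $\delta\to0$. So, with $\chi$ as in Lemma 1, the metric $g=g_{\chi w}$ extended by $g_0$ has all the required properties for small $\delta$. ∎

*Proof of Theorem B.* Fix $K$ with $g_0\le Kh$. Choose smooth metrics $h_i$ with $h\le h_i\le g_0$ and $h_i\to h$ uniformly.

The space of smooth loops $\mathbb R/2\pi\mathbb Z\to M$ is second countable in the $C^1$ topology. Since $n\ge3$, embedded loops missing finitely many given embedded circles are dense in it, by general position. So there is a dense sequence $\gamma_1,\gamma_2,\dots$ of pairwise disjoint embedded loops.

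Define $g_i$ by applying Lemma 2 to $h_i$, with $\varepsilon=1/(3i)$, in disjoint tubes about $\gamma_1,\dots,\gamma_i$. Then $R(g_i)>R(g_0)-1/i$ and $h\le g_i\le(1+e^{2K})g_0$. As in Section 3, it remains to show that the Lipschitz function $D=\limsup d_{g_i}$ is at most $d_h$.

The inequality
$$D(\gamma(0),\gamma(\pi))\le L_h(\gamma|_{[0,\pi]})$$
holds for each $\gamma=\gamma_j$, and hence by density for every smooth loop. Every smooth path $[0,\pi]\to M$ extends to a smooth loop, so $D\le d_h$. ∎
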